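\documentclass[journal,11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RHK}{\mathcal{R}_{\mathrm{HK}}}
\newcommand{\ROB}{\mathcal{R}_{\mathrm{OB}}}
\newcommand{\CIFC}{\mathcal{C}_{\mathrm{IFC}}}
\newcommand{\oP}{\overline{P}}
\newcommand{\uP}{\underline{P}}

\begin{document}

\title{One-Sided Ergodic Fading Interference Channels:
Capacity and the Optimality of Rate Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user one-sided ergodic fading Gaussian interference channel (IFC) is
studied when all nodes know the fading state. A single-letter outer bound is
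developed for arbitrary fading statistics. It is within $0.443$ bit of the
Han--Kobayashi (HK) region with Gaussian codebooks. It meets that region wherever
the optimal policy gives the interfered receiver a
signal-to-interference-plus-noise ratio of at least $7$ in every state. This
yields the sum-capacity, and under an explicit power condition the whole
capacity region, of a sub-class of \textit{hybrid} IFCs (a mix of weak and
strong states). For the non-fading weak Z-channel it determines the capacity
region wherever the interfered user has rate at least $3$ bits. The converse
rests on a new entropy inequality for sums of independent random vectors.
Finally, the question of Sankar, Shang, Erkip, and Poor of whether their HK
scheme achieves the sum-capacity of every hybrid IFC is answered in the
negative, even if time-sharing is added to the scheme.
\end{abstract}

\section{Introduction}

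In a one-sided interference channel (IFC), or Z-channel, two transmitter-receiver
pairs share a medium and only one receiver hears the other pair. Without fading,
the capacity region is known when the interference is strong \cite{HK,Sato}.
When it is weak, the sum-capacity is achieved by ignoring interference
\cite{Costa,Sason}, the other corner point was settled in \cite{PW}, and the
Han--Kobayashi (HK) scheme \cite{HK} is within one bit of capacity \cite{ETW}.
More recent outer bounds appear in \cite{GN,GNZ}.

The difficulty in the weak case is to show that Gaussian inputs are optimal.
Costa, Nair, Ng, and Wang \cite{CNNW} conjectured an extremal inequality that
would imply this. It is proved in \cite{GNN} for a range of weights that
supports a corner point. Liu \cite{Liu} showed that the conjecture fails in
general, identified a regime in which Gaussian inputs are locally optimal, and
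left global optimality in that regime open. The preprints
\cite{Khandani,Cioffi} announce general Gaussian optimality results; we have not
verified them and do not use them. Apart from those claims, we know of no
determination of the boundary of the weak Z-channel capacity region at any point
strictly between the two corners.

For ergodic fading, Sankar, Shang, Erkip, and Poor \cite{SSEP} determine the
sum-capacity of the uniformly weak, uniformly strong, and ergodic very strong
one-sided IFCs. For the remaining sub-class of \textit{hybrid} IFCs they propose
an HK scheme that codes jointly over the fading states \cite[Th.~7]{SSEP}, and
they leave its optimality open. Farsani \cite{Farsani} later characterized the
capacity region of fading IFCs to within one bit.

In this paper, we develop an outer bound for all one-sided fading IFCs. It
differs from the HK region in a single term: the rate $\log(1+\xi)$ of the
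interfered user at signal-to-interference-plus-noise ratio (SINR) $\xi$ is
replaced by a function that exceeds it by at most $0.443$ bit and equals it for
$\xi\geq7$. Exact capacity results follow for hybrid IFCs and for the
non-fading weak Z-channel. The main tool is a bound on the entropy gained by
adding an independent vector, in terms of Fisher information and variance. It
turns Liu's local optimality into global optimality at high SINR, in every
dimension.

It is natural to ask whether the SINR condition can be removed, which would
settle the question in \cite{SSEP} affirmatively. We show that it cannot. There
is a two-state hybrid IFC on which the scheme of \cite{SSEP}, with any
time-sharing, is beaten by Gaussian signals that are \textit{correlated} across
the states. In contrast, correlation over time does not enlarge the Gaussian HK
region with time-sharing of a non-fading IFC \cite{NN}.

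Section~\ref{sec:model} gives the model and Section~\ref{sec:main} states the
results. The entropy inequality is proved in Section~\ref{sec:ineq} and the
capacity results in Section~\ref{sec:proofs}. Section~\ref{sec:disc} discusses
the results and Section~\ref{sec:con} concludes.

\section{Channel Model and Preliminaries}\label{sec:model}

We use the one-sided model of \cite{SSEP},
\begin{equation}
Y_1=H_{1,1}X_1+H_{1,2}X_2+Z_1,\qquad Y_2=H_{2,2}X_2+Z_2 .
\end{equation}
The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The fading process $\{\mathbf H\}$ is
stationary, ergodic, and known instantaneously at all nodes. User $k$ has average
power constraint $\oP_k$, and $\CIFC$ denotes the capacity region. We write
$G_{jk}=|H_{j,k}|^2$ and $C(x)=\log(1+x)$, and assume $\E[C(G_{jk})]<\infty$.
Logarithms are natural unless a rate is given in bits.

A state is \textit{weak} if $G_{12}<G_{22}$ and \textit{strong} otherwise. An
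IFC with both kinds of state is \textit{hybrid} unless it is ergodic very
strong, in which case decoding all interference achieves the interference-free
sum-capacity \cite{SSEP}.

\begin{definition}
A \textit{policy} is a triple $(P_1,P_2,\alpha)$ of functions of $\mathbf H$
with $P_k\geq0$, $\E[P_k]\leq\oP_k$, and $\alpha\in[0,1]$. Here $\alpha$ is the
fraction of power that user $2$ gives to its private message. The SINR of the
policy is $\xi=G_{11}P_1/(1+G_{12}\alpha P_2)$. The region $\RHK$ is the closure
of the union, over all policies, of the non-negative pairs with
\begin{subequations}\label{HK}
\begin{align}
R_1&\leq B_1:=\E[C(\xi)],\label{HKa}\\
R_2&\leq B_2:=\E[C(G_{22}P_2)],\label{HKb}\\
R_1+R_2&\leq B_{12}:=\E[C(G_{11}P_1+G_{12}P_2)+\Lambda],\label{HKc}
\end{align}
\end{subequations}
where $\Lambda=C(G_{22}\alpha P_2)-C(G_{12}\alpha P_2)$.
\end{definition}

The largest sum-rate in $\RHK$ is $\sup\min(B_1+B_2,B_{12})$, which is the
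lower bound of \cite[Th.~7]{SSEP}. The outer bound uses the function
\begin{equation}\label{phi}
\varphi(x)=
\begin{cases}
\min\left\{\sqrt x,\ \log8-\frac74+\frac14\sqrt{7x}\right\},&0\leq x\leq7,\\
\log(1+x),&x\geq7 .
\end{cases}
\end{equation}

\begin{definition}
The region $\ROB$ is defined as $\RHK$, with $\E[\varphi(\xi)]$ in place of
$\E[C(\xi)]$ in \eqref{HKa}.
\end{definition}

In the variable $s=\sqrt x$, the second entry of the minimum in \eqref{phi} is
the tangent $\ell(s)$ to $\log(1+s^2)$ at $\sqrt7$. Hence $\varphi(s^2)$ is
increasing and concave in $s$, and therefore $\varphi(xy)$ is jointly concave in
$x,y\geq0$. Moreover,
\begin{equation}\label{gap}
0\leq\varphi(x)-C(x)\leq\Delta:=1-\log2<0.443\text{ bit}.
\end{equation}
Indeed, $s-\log(1+s^2)$ is increasing, vanishes at $0$, and equals $\Delta$ at
$1$. The difference $\ell(s)-\log(1+s^2)$ is positive at $0$, increases up to
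$1/\sqrt7$, and then decreases to $0$ at $\sqrt7$. Finally, $\ell(1)<1$.

Setting $\alpha=0$ in strong states, and $\alpha=1$ in weak states with
$G_{12}=0$, decreases neither $\xi$ nor $\Lambda$. We assume these choices from
now on and describe a policy by $\uP=(P_1,P_2,j)$, where
$j=1/(1+G_{12}\alpha P_2)$. The constraints on $j$ are
\begin{equation}\label{jcon}
\frac1{1+G_{12}P_2}\leq j\leq1,\qquad j=1\text{ in strong states}.
\end{equation}
In these coordinates $\xi=G_{11}P_1j$ and
\begin{equation}\label{Lam}
\Lambda=
\begin{cases}
\log\left(j+(1-j)G_{22}/G_{12}\right),&0<G_{12}<G_{22},\\
C(G_{22}P_2),&0=G_{12}<G_{22},\\
0,&G_{12}\geq G_{22}.
\end{cases}
\end{equation}
Thus the policies form a convex set, and the three integrands defining $\ROB$
are concave in $\uP$.

\section{Main Results}\label{sec:main}

\subsection{An Entropy Inequality}

Call a random vector $T$ in $\mathbb R^d$ \textit{smoothed} if $T=X+\sigma Z$,
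where $\sigma>0$, $\E|X|^2<\infty$, and $Z$ is standard Gaussian and independent
of $X$. If $p$ is its density, let $J_i(T)=\int(\partial_ip)^2/p$.

\begin{theorem}\label{th:ineq}
Let $T$ be smoothed, and let $W$ be independent of $T$ with $\E|W|^2<\infty$.
Then
\begin{equation}\label{main}
h(T+W)-h(T)\leq\frac12\sum_{i=1}^d
\varphi\bigl(J_i(T)\operatorname{Var}(W_i)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Equality holds if $T$ and $W$ are Gaussian with diagonal covariances and every
product $J_i(T)\operatorname{Var}(W_i)$ is at least $7$.
\end{remark}

\subsection{One-Sided IFC: General Outer Bound}

\begin{theorem}\label{th:outer}
For every one-sided ergodic fading IFC, $\RHK\subseteq\CIFC\subseteq\ROB$. In
particular, if $(R_1,R_2)\in\CIFC$, then $((R_1-\Delta)^+,R_2)\in\RHK$.
\end{theorem}

\begin{remark}
The sum-rate of \cite[Th.~7]{SSEP} is therefore within $0.443$ bit of the
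sum-capacity for all fading statistics and powers.
\end{remark}

\subsection{High SINR: Sum-Capacity and Capacity Region}

\begin{theorem}\label{th:exact}
\begin{enumerate}
\item Let $\mu_1,\mu_2\geq0$. Suppose that the maximum of $\mu_1R_1+\mu_2R_2$ over
$\RHK$ is attained by a policy with $\xi\geq7$ almost surely on $\{G_{11}>0\}$.
Then it is also the maximum over $\CIFC$. For $\mu_1=\mu_2=1$, the lower bound of
\cite[Th.~7]{SSEP} is then the sum-capacity.
\item Suppose that there are finitely many states and that every state
$\mathbf h$ satisfies
\begin{equation}\label{power}
G_{11}\oP_1\geq8\left(1+\frac{G_{12}\oP_2}{\Pr[\mathbf H=\mathbf h]}\right).
\end{equation}
Then $\CIFC=\RHK$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both parts allow any mix of weak and strong states.
\end{remark}

\begin{corollary}\label{cor}
Consider a non-fading channel with $0<G_{12}<G_{22}$, and let
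$\mathsf{SNR}=G_{11}\oP_1$ and $\mathsf{INR}=G_{12}\oP_2$. For
$\max\{7,\mathsf{SNR}/(1+\mathsf{INR})\}\leq\xi\leq\mathsf{SNR}$, the largest
achievable $R_2$ at $R_1=C(\xi)$ is
\begin{equation}\label{boundary}
C(\mathsf{SNR}+\mathsf{INR})-C(\xi)+
\log\left(\frac{\xi}{\mathsf{SNR}}+
\Bigl(1-\frac{\xi}{\mathsf{SNR}}\Bigr)\frac{G_{22}}{G_{12}}\right).
\end{equation}
If $\mathsf{SNR}\geq7(1+\mathsf{INR})$, then $\CIFC=\RHK$.
\end{corollary}

\subsection{Hybrid IFC: Sub-Optimality in General}

By \textit{time-sharing} we mean that the policy in \eqref{HK} may also depend on
an auxiliary random variable known to all nodes.

\begin{theorem}\label{th:counter}
Let $\oP_1=7$ and $\oP_2=33/2$, and let $(G_{11},G_{12},G_{22})$ take the values
\[
(1,\,1,\,15)\qquad\text{and}\qquad(g,\,15/16,\,1/16)
\]
with equal probability. For $0\leq g\leq3/34$ this IFC is hybrid, and the largest
sum-rate of \eqref{HK}, with or without time-sharing, is $6$ bits. For $g=0$ the
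sum-capacity is $6$ bits. For $g=3/34$ it is strictly larger.
\end{theorem}

\section{The Entropy Inequality: Proof of Theorem \ref{th:ineq}}\label{sec:ineq}

We bound $h(T+W)$ by a cross-entropy against a Gaussian mixture. This reduces the
problem to an eigenvalue bound for a Schr\"odinger operator. We prove that bound
by localizing the ground state with a Gaussian window, and showing that the
localized density satisfies an improved logarithmic Sobolev inequality. The steps
are presented in the reverse order. We need the following result of Fathi,
Indrei, and Ledoux.

\begin{lemma}[{\cite[Th.~1]{FIL}}]\label{lem:FIL}
Let $g$ be the standard Gaussian density on $\mathbb R^d$. Let $\nu$ be a density
with mean zero such that
$\lambda\operatorname{Var}_\nu(\eta)\leq\E_\nu|\nabla\eta|^2$ for all smooth
$\eta$, where $0<\lambda<1$. Then
\[
D(\nu\|g)\leq\frac{1-\lambda+\lambda\log\lambda}{2(1-\lambda)^2}\,
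\E_\nu\Bigl|\nabla\log\frac\nu g\Bigr|^2 .
\]
\end{lemma}

For $\lambda=0.107$ the constant is less than $0.41$.

Fix $a_1,\dots,a_d\in[7/8,1)$, and put $A=\operatorname{diag}(a_i)$ and
$\gamma_i=a_i(1-a_i)$. Let $g_m$ be the $\mathcal N(m,A^{-1})$ density. Let $\cS$
be the set of densities $\nu$ with finite second moment and
$\sqrt\nu\in H^1(\mathbb R^d)$. For $\nu\in\cS$ with mean $m$, coordinate
variances $M_i$, and Fisher information $J(\nu)=4\int|\nabla\sqrt\nu|^2$, define
\begin{align}
\cD(\nu)&=D(\nu\|g_m)
=-h(\nu)+\tfrac12\sum_i\bigl(a_iM_i+\log(2\pi/a_i)\bigr),\label{D}\\
\cI(\nu)&=\E_\nu|\nabla\log(\nu/g_m)|^2
=J(\nu)+\sum_i\bigl(a_i^2M_i-2a_i\bigr).\label{I}
\end{align}
With $\kappa=\sum_i\bigl(\frac12\log\frac{a_i}{2\pi}-a_i\bigr)$, these give
\begin{equation}\label{ident}
-h(\nu)+\tfrac12\sum_i\gamma_iM_i-\tfrac12J(\nu)
=\kappa+\cD(\nu)-\tfrac12\cI(\nu).
\end{equation}

\subsection{An Improved Logarithmic Sobolev Inequality}

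\begin{lemma}\label{lem:pen}
Let $p_0$ be a density and $F(\nu)=D(\nu\|p_0)+\frac14\cD(\nu)$. If $\nu_1$
minimizes $F$ over $\cS$ and $F(\nu_1)<\infty$, then
$\cD(\nu_1)\leq\frac{15}{32}\cI(\nu_1)$.
\end{lemma}

\begin{IEEEproof}
We have no Poincar\'e inequality for $\nu_1$, so we compare it with the minimizer
of a second functional, for which we do. Let $\Phi=\cD-\frac{15}{32}\cI$ and
$c=1.39$. By \eqref{D} and \eqref{I},
\begin{equation}\label{F2}
F(\nu)-c\,\Phi(\nu)=D(\nu\|p_0)+\bigl(c-\tfrac14\bigr)h(\nu)
+\tfrac{15c}{32}J(\nu)+\sum_ie_iM_i+\text{const},
\end{equation}
where
\[
e_i=\frac{a_i}2\Bigl(\frac14-c\Bigl(1-\frac{15a_i}{16}\Bigr)\Bigr)
\geq\frac{a_i}2\Bigl(\frac14-\frac{23c}{128}\Bigr)>0 .
\]

\textit{Existence of a minimizer.} Stam's inequality \cite{Stam} states that
$h(\nu)\geq\frac d2\log(2\pi ed/J(\nu))$. Hence $D(\nu\|p_0)$, $J(\nu)$, and the
$M_i$ are bounded along a minimizing sequence for \eqref{F2}. The first bound
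makes the sequence tight. By Rellich's theorem, along a subsequence $\sqrt\nu$
converges in $L^2$, almost everywhere, and weakly in $H^1$. The functionals
$D(\cdot\|p_0)$, $J$, and $M_i$ are lower semicontinuous under this convergence.
So is $h(\nu)=\int\nu\log^+(1/\nu)-\int\nu\log^+\nu$. Fatou's lemma applies to
the first integral, and the second converges because, by the Sobolev inequality,
$\nu$ converges in $L^r$ for some $r>1$. Thus \eqref{F2} has a minimizer
$\nu_2\in\cS$.

\textit{Second variation.} Let $\eta$ be smooth, with $\eta$ and $\nabla\eta$
bounded and $\E_{\nu_2}\eta=0$. Along $(1+\epsilon\eta)\nu_2$, the second
derivatives at $\epsilon=0$ of $D(\cdot\|p_0)$, $h$, $J$, and $M_i$ are,
respectively,
\[
\E_{\nu_2}\eta^2,\qquad-\E_{\nu_2}\eta^2,\qquad2\E_{\nu_2}|\nabla\eta|^2,\qquad
-2\bigl(\E_{\nu_2}[\eta x_i]\bigr)^2 .
\]
Since $\nu_2$ is a minimizer and $e_i>0$,
\[
\bigl(c-\tfrac54\bigr)\E_{\nu_2}\eta^2\leq\tfrac{15c}{16}\E_{\nu_2}|\nabla\eta|^2 .
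\]
By truncation, $\nu_2$ satisfies the Poincar\'e inequality for all smooth $\eta$
with constant $0.107$, because $(c-\frac54)/\frac{15c}{16}>0.107$.

\textit{Comparison.} Change variables to $y=A^{1/2}(x-m)$, where $m$ is the mean
of $\nu_2$. The Poincar\'e inequality persists since $a_i\leq1$. Relative entropy
is unchanged, and relative Fisher information is multiplied by at most $8/7$.
Lemma~\ref{lem:FIL} gives
$\cD(\nu_2)\leq0.41\cdot\frac87\,\cI(\nu_2)\leq\frac{15}{32}\cI(\nu_2)$, that is,
$\Phi(\nu_2)\leq0$. The minimality of $\nu_2$ and then of $\nu_1$ now gives
\[
c\,\Phi(\nu_1)\leq c\,\Phi(\nu_2)+F(\nu_1)-F(\nu_2)\leq0 .
\]
\end{IEEEproof}

\subsection{An Eigenvalue Bound}

Let $K(x)=\exp(-\frac12\sum_i\gamma_ix_i^2)$.

\begin{lemma}\label{lem:eig}
Let $V$ be smooth with $|V(x)|\leq b(1+|x|^2)$ for some $b>0$, and suppose that
\begin{equation}\label{window}
\int e^{V(x)}K(x-z)\,dx\leq1\qquad\text{for all }z\in\mathbb R^d .
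\end{equation}
Then $\int Vp-\frac12J(p)\leq\kappa$ for every $p\in\cS$.
\end{lemma}

\begin{IEEEproof}
Let $\chi$ run through smooth compactly supported cutoffs with $0\leq\chi\leq1$,
increasing to $1$, and with $\nabla\chi\to0$ uniformly. The function
$\chi V-(1-\chi)b(1+|x|^2)$ is at most $V$, so it satisfies \eqref{window}. Its
integral against $p$ tends to $\int Vp$. We may therefore assume that
$V(x)\to-\infty$ as $|x|\to\infty$.

The operator $2\Delta_x+V$, with $\Delta_x$ the Laplacian, then has a largest
eigenvalue $E$ with a smooth positive eigenfunction $\psi$ of unit $L^2$ norm,
and $\int Vp-\frac12J(p)\leq E$ on $\cS$ \cite[Ch.~XIII]{RS}. The function $\psi$
is bounded, since it is square integrable and subharmonic outside a ball. We must
show that $E\leq\kappa$.

\textit{Localization.} Put $p_0=\psi^2$ and $\zeta(m)=\int p_0^{4/5}g_m^{1/5}$.
As a convolution of functions in $L^{5/4}$ and $L^5$, $\zeta$ is continuous and
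vanishes at infinity. Let $m$ maximize it, and set
\[
\nu_1=p_0^{4/5}g_m^{1/5}/\zeta(m).
\]
This density has Gaussian tails, and $\nabla\zeta(m)=0$ says that its mean is
$m$. For any $\nu\in\cS$ with mean $m'$, Jensen's inequality gives
\[
F(\nu)=\frac54\int\nu\log\frac{\nu}{p_0^{4/5}g_{m'}^{1/5}}
\geq-\frac54\log\zeta(m')\geq-\frac54\log\zeta(m)=F(\nu_1).
\]

\textit{The energy of $\nu_1$.} Let $u=\sqrt{\nu_1}$, $s=\nabla\log\psi$, and
$t=\frac12\nabla\log g_m$, so that $\nabla\log u=(4s+t)/5$. Multiply the
eigenvalue equation by $\chi^2u^2/\psi$ and integrate by parts:
\begin{align}
\int(V-E)\chi^2\nu_1
&=2\int|\nabla(\chi u)|^2-2\int\psi^2|\nabla(\chi u/\psi)|^2\label{gs}\\
&=2\int\nu_1\Bigl[\tfrac35\chi^2|s|^2
+2\chi s\cdot\bigl(\tfrac15\chi t+\nabla\chi\bigr)\Bigr].\notag
\end{align}
The left side is bounded uniformly in $\chi$, and $t$ grows linearly. The
Cauchy--Schwarz inequality thus gives $\int\nu_1|s|^2<\infty$. Hence
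$\nu_1\in\cS$, and Lemma~\ref{lem:pen} applies to it. We have
$\nabla\log(u/\psi)=(t-s)/5$ and $\cI(\nu_1)=\frac{64}{25}\int\nu_1|s-t|^2$.
Letting $\chi\to1$ in \eqref{gs} therefore yields
\[
E=\int V\nu_1-\tfrac12J(\nu_1)+\tfrac1{32}\cI(\nu_1).
\]
By \eqref{window} at $z=m$ and Jensen's inequality,
$\int V\nu_1\leq-h(\nu_1)+\frac12\sum_i\gamma_iM_i$, where the $M_i$ are the
variances of $\nu_1$. With \eqref{ident} and Lemma~\ref{lem:pen}, we obtain
$E\leq\kappa+\cD(\nu_1)-\frac{15}{32}\cI(\nu_1)\leq\kappa$.
\end{IEEEproof}

\subsection{From the Eigenvalue Bound to Entropy}

Let $T$ and $W$ be as in Theorem~\ref{th:ineq}. We may assume $\E W=0$, and we
write $J_i=J_i(T)$ and $L_i=\operatorname{Var}(W_i)$. The density $p$ of $T$ is
smooth, positive, bounded, and in $\cS$. Since $p(x)e^{|x|^2/2\sigma^2}$ is a
Laplace transform, it is log-convex, so
\begin{equation}\label{semi}
-\nabla^2\log p\preceq\sigma^{-2}I .
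\end{equation}
In particular, $|\log p|$ grows at most quadratically.

\begin{lemma}\label{lem:tan}
For all $a_i\in[7/8,1)$ and $\theta_i>0$,
\[
h(T+W)-h(T)\leq\frac12\sum_i
\Bigl(\theta_iJ_i+\frac{\gamma_iL_i}{\theta_i}-\log(1-a_i)-2a_i\Bigr).
\]
\end{lemma}

\begin{IEEEproof}
Rescaling the coordinates preserves the class of smoothed vectors and the left
side, so we may take $\theta_i=1$.

Maximize $\E\log(r*K)(T)$ over sub-probability measures $r$. The value at a point
mass is finite. Vague convergence of $r$ implies pointwise convergence of
$r*K\leq1$, so a maximizer exists by compactness and Fatou's lemma. It has mass
one. Let $q=r*K$ for this $r$. Replace $r$ by $(1-\epsilon)r+\epsilon\delta_z$
and let $\epsilon\downarrow0$. Fatou's lemma gives $\E[K(T-z)/q(T)]\leq1$ for
every $z$, which is the usual optimality condition of rate-distortion theory
\cite{Csiszar}.

As in \eqref{semi}, $-\nabla^2\log q\preceq\operatorname{diag}(\gamma_i)$. Thus
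$V=\log(p/q)$ satisfies the hypotheses of Lemma~\ref{lem:eig}. Since $W$ is
centered and independent of $T$,
\[
h(T+W)\leq-\E\log q(T+W)+\log\int K
\leq-\E\log q(T)+\frac12\sum_i\Bigl(\gamma_iL_i+\log\frac{2\pi}{\gamma_i}\Bigr).
\]
Subtract $h(T)$ and use $\E\log(p/q)(T)\leq\frac12\sum_iJ_i+\kappa$.
\end{IEEEproof}

The next lemma handles coordinates with small $J_iL_i$. Controlling an entropy
difference through the regularity of a smoothed log-density follows Polyanskiy
and Wu \cite{PW}.

\begin{lemma}\label{lem:root}
Let $\mathcal B\subseteq\{1,\dots,d\}$, and let $W'$ be $W$ with the coordinates
in $\mathcal B$ set to zero. Then
$h(T+W)-h(T+W')\leq\frac12\sum_{i\in\mathcal B}\sqrt{J_iL_i}$.
\end{lemma}

\begin{IEEEproof}
Let $W''=W-W'$, and let $p_s$ be the density of $S_s=T+W'+sW''$. It satisfies
\eqref{semi}. With $\rho=-\nabla\log p(T)$ and $\Pi=\E[\,\cdot\,|S_s]$, we have
$-\nabla\log p_s(S_s)=\Pi\rho$. Hence, for $t>s$,
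\[
h(S_t)\leq-\E\log p_s(S_t)\leq h(S_s)
+(t-s)\sum_{i\in\mathcal B}\E[W_i\,\Pi\rho_i]
+\frac{(t-s)^2}{2\sigma^2}\E|W''|^2 .
\]
By independence $\E[W_i\rho_i]=0$, and $2\Pi-1$ is an isometry of $L^2$. Therefore
\[
\E[W_i\,\Pi\rho_i]=\tfrac12\E[W_i\,(2\Pi-1)\rho_i]\leq\tfrac12\sqrt{J_iL_i}.
\]
Sum over a partition of $[0,1]$ and let its mesh tend to zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:ineq}]
Let $x_i=J_iL_i$ and $\mathcal B=\{i:\varphi(x_i)=\sqrt{x_i}\}$, and let
$\mathcal A$ be the complement of $\mathcal B$. Lemma~\ref{lem:root} accounts for
the terms of \eqref{main} in $\mathcal B$. It remains to bound
\[
h(T+W')-h(T)=h(T_{\mathcal A}+W_{\mathcal A}|T_{\mathcal B})
-h(T_{\mathcal A}|T_{\mathcal B}).
\]
Given $T_{\mathcal B}$, the vector $T_{\mathcal A}$ is smoothed and independent
of $W$, and its $i$th Fisher information has mean $J_i$. Apply
Lemma~\ref{lem:tan} conditionally, with
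\[
\theta_i=\sqrt{\gamma_iL_i/J_i},\qquad a_i=\frac{y_i}{1+y_i},\qquad
y_i=\max\{x_i,7\},
\]
and average over $T_{\mathcal B}$. The $i$th summand becomes
\[
\frac{2\sqrt{x_iy_i}}{1+y_i}+\log(1+y_i)-\frac{2y_i}{1+y_i},
\]
which equals $\varphi(x_i)$ for $i\in\mathcal A$.
\end{IEEEproof}

\section{Proofs}\label{sec:proofs}

\subsection{General Outer Bound: Proof of Theorem \ref{th:outer}}

\subsubsection{Converse}
By Fano's inequality, $nR_k\leq I(X_k^n;Y_k^n|\mathbf H^n)+o(n)$ for $k=1,2$. Fix
a realization of $\mathbf H^n$, under which the two inputs are independent. Absorb
the phases, multiply by $\sqrt2$, and separate real and imaginary parts. The
outputs become vectors $T+W$ and $Y$ in $\mathbb R^{2n}$ with
\[
W_i=\sqrt{G_{11}}\,U_{1,i},\qquad T_i=\sqrt{G_{12}}\,U_{2,i}+Z_i,\qquad
Y_i=\sqrt{G_{22}}\,U_{2,i}+Z_i' .
\]
The noises are standard Gaussian, and the gains are those of the channel use
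containing coordinate $i$. The powers $p_{k,i}=\E U_{k,i}^2$ satisfy
$\frac1{2n}\sum_ip_{k,i}\leq\oP_k$.

Let $j_i=J_i(T)$ in weak coordinates and $j_i=1$ in strong ones. The score
$\rho=-\nabla\log p(T)$ equals $\E[Z|T]$, so $J_i(T)\leq1$. The Cram\'er--Rao
inequality gives $J_i(T)\geq1/\operatorname{Var}(T_i)$. Thus $(p_{2,i},j_i)$
satisfies \eqref{jcon}. Theorem~\ref{th:ineq} and the maximum entropy bound give
\begin{align}
I(U_1;T+W)&=h(T+W)-h(T)\leq\tfrac12\sum_i\varphi(G_{11}p_{1,i}j_i),\label{c1}\\
I(U_2;Y)&\leq\tfrac12\sum_iC(G_{22}p_{2,i}),\label{c2}\\
I(U_1;T+W)&\leq\tfrac12\sum_iC(G_{11}p_{1,i}+G_{12}p_{2,i})-I(U_2;T).\label{c3}
\end{align}

It remains to bound $I(U_2;Y)-I(U_2;T)$, which does not depend on how $Z$ and
$Z'$ are coupled. Couple them independently across coordinates as follows. In a
strong coordinate, let $Y_i$ be a degraded version of $T_i$. In a weak
coordinate, let $T_i=\sqrt{r_i}\,Y_i+\sqrt{1-r_i}\,N_i$, where
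$r_i=G_{12}/G_{22}$ and $N_i$ is an independent standard Gaussian. Then
$\operatorname{Var}(Y_i|T_i,U_{2,i})=1-r_i$ in weak coordinates, and
\[
I(U_2;Y)-I(U_2;T)\leq I(U_2;Y|T)\leq
\frac12\sum_{i\text{ weak}}\log\frac{\E\operatorname{Var}(Y_i|T)}{1-r_i}.
\]
If $r_i=0$, the ratio is at most $1+G_{22}p_{2,i}$. If $r_i>0$, Gaussian
integration by parts gives $\E[N_i|T]=\sqrt{1-r_i}\,\rho_i$, so the ratio equals
\[
\frac{\E\operatorname{Var}(N_i|T)}{r_i}=\frac{1-(1-r_i)j_i}{r_i}
=j_i+\frac{1-j_i}{r_i}.
\]
With $\Lambda_i$ the value of \eqref{Lam} at $(p_{2,i},j_i)$, we obtain from
\eqref{c3}
\begin{equation}\label{c4}
I(U_1;T+W)+I(U_2;Y)\leq\tfrac12\sum_i
\bigl[C(G_{11}p_{1,i}+G_{12}p_{2,i})+\Lambda_i\bigr].
\end{equation}

Now let $\mathbf H^n$ be random, let $i$ be uniform on $\{1,\dots,2n\}$, and let
$\mathbf H$ be the state of coordinate $i$. It has the stationary law. Since
\eqref{jcon} is convex, $\uP=\E[(p_{1,i},p_{2,i},j_i)|\mathbf H]$ is a policy.
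The summands in \eqref{c1}, \eqref{c2}, and \eqref{c4} are concave in
$(p_{1,i},p_{2,i},j_i)$. By Jensen's inequality, $(R_1,R_2)$ satisfies the three
bounds of $\ROB$ for $\uP$ up to $o(1)$. Hence $\CIFC\subseteq\ROB$. The last
claim of the theorem follows from \eqref{gap}.

\subsubsection{Achievable Scheme}
The rate-splitting code in the proof of \cite[Th.~7]{SSEP} achieves every pair
that satisfies \eqref{HK} and also $R_2\leq\E[C(G_{12}P_2)+\Lambda]$. As in
\cite{CMGE}, this extra constraint can be dropped. If it fails, then \eqref{HKc}
gives $R_1<\E[C(G_{11}P_1/(1+G_{12}P_2))]$, and the pair is achieved by ignoring
interference.

\subsection{High SINR: Proof of Theorem \ref{th:exact} and Corollary \ref{cor}}

\subsubsection{Weighted Sum-Rates}
Let $v(\uP)$ and $\overline v(\uP)$ be the maxima of $\mu_1R_1+\mu_2R_2$ over the
inner and outer polygons of the policy $\uP$. The function $\overline v$ is
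concave. The given maximizer $\uP^*$ of $v$ has
$\overline v(\uP^*)=v(\uP^*)$.

Suppose that $\overline v(\uP)=v(\uP^*)+\epsilon$ for some $\uP$ and some
$\epsilon>0$. Then $\uP_t=(1-t)\uP^*+t\uP$ has
$\overline v(\uP_t)\geq v(\uP^*)+t\epsilon$. Its SINR $G_{11}P_1j$ is at least
$7(1-t)^2$ where $G_{11}>0$, and zero elsewhere. Since
$\varphi(x)-C(x)=O((7-x)^2)$ as $x\uparrow7$, we get
$v(\uP_t)\geq\overline v(\uP_t)-O(t^2)$. For small $t$ this contradicts the
optimality of $\uP^*$. Part 1 now follows from Theorem~\ref{th:outer}.

\subsubsection{Capacity Region}
Let $\tau=\oP_1/8$ and take any policy. Increasing $P_1$ if necessary, assume
$\E[P_1]=8\tau$. By \eqref{power}, $1+G_{12}P_2\leq G_{11}\tau$ in every state.
Hence $P_1\geq7\tau$ implies $\xi\geq7$.

In each state, $\varphi(G_{11}P_1j)$ and $C(G_{11}P_1+G_{12}P_2)$ are concave in
$P_1$. For $P_1\geq7\tau$, both have derivatives of the form $1/(P_1+b)$ with
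$0<b\leq\tau$. Their slopes are thus at least $1/(8\tau)$ on $[0,7\tau]$ and at
most $1/(8\tau)$ on $[8\tau,\infty)$. Also,
\[
\E(7\tau-P_1)^+\leq\E(8\tau-P_1)^+=\E(P_1-8\tau)^+ .
\]
We can therefore raise $P_1$ to $7\tau$ wherever it is smaller, using only power
in excess of $8\tau$ from other states. By the slope bounds, this does not shrink
the outer polygon. The new policy has $\xi\geq7$ in every state, so its inner and
outer polygons agree. Thus $\ROB=\RHK$.

\subsubsection{Non-Fading Channel}
For fixed $j$, raising the powers to $\oP_1$ and $\oP_2$ preserves \eqref{jcon}
and enlarges the polygon. So $\ROB$ is the union of the full-power polygons with
$1/(1+\mathsf{INR})\leq j\leq1$. If $\mathsf{SNR}\geq7(1+\mathsf{INR})$, all of
them have SINR at least $7$, and $\ROB=\RHK$.

In general, for $\xi$ in the stated range, $R_1=C(\xi)=\varphi(\xi)$ forces
$j\geq\xi/\mathsf{SNR}$. Since $\Lambda$ decreases in $j$, \eqref{HKc} bounds
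$R_2$ by \eqref{boundary}. That expression decreases in $\xi$ and equals
$C(G_{22}\oP_2)$ at $\xi=\mathsf{SNR}/(1+\mathsf{INR})$. It therefore satisfies
\eqref{HKb}, and it is achieved with $j=\xi/\mathsf{SNR}$.

\subsection{Hybrid IFC: Proof of Theorem \ref{th:counter}}

\subsubsection{Optimal Policy}
Take $(P_1,P_2,\alpha)=(14,17,1/17)$ in the weak state and $(0,16,0)$ in the
strong state. In the weak state $j=1/2$ and $\xi=7$. In bits, $B_1=3/2$,
$B_2=9/2$, and $B_{12}=6$, so the sum-rate is $6$ bits.

For any policy, with or without time-sharing, twice the sum-rate is at most
$B_1+B_2+B_{12}\leq\E[f]$, where $f$ is given in the weak and strong states by
\begin{align*}
f_w&=\varphi(P_1j)+C(15P_2)+C(P_1+P_2)+\log(15-14j),\\
f_s&=C(gP_1)+C(P_2/16)+C(gP_1+15P_2/16).
\end{align*}
Both functions are concave. At the policy above, $\E[f]$ is $12$ bits and
\[
\nabla f_w=\Bigl(\frac3{32},\frac{23}{256},0\Bigr),\qquad
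\nabla f_s=\Bigl(\frac{17g}{16},\frac{23}{256}\Bigr).
\]
For $g\leq3/34$ we have $17g/16\leq3/32$. This policy therefore maximizes
$f-\frac3{32}P_1-\frac{23}{256}P_2$ in each state, and it uses all the available
power. Hence no policy, time-shared or not, exceeds $6$ bits.

The interference-free sum-capacity is at least $\frac12(\log_215+9)>6$ bits, so
the channel is hybrid. For $g=0$, part 1 of Theorem~\ref{th:exact} shows that the
sum-capacity is $6$ bits.

\subsubsection{Correlation Across States}
Let $g=3/34$. Pair the $m$th weak channel use with the $m$th strong one, and
compensate the phases. This requires only knowledge of the current state. By
ergodicity, $n$ channel uses provide $n/2-o(n)$ uses of a fixed two-dimensional
IFC. We use the HK scheme on it with Gaussian vectors, described as they arrive
at receiver $1$, weak coordinate first.

User $1$ has covariance $\mathbf l\mathbf l^T$. User $2$ has total covariance
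$\mathbf M=\operatorname{diag}(17,15)$, of which $\mathbf k\mathbf k^T$ is
private. For small $\epsilon>0$, take
\[
\mathbf l=\bigl(\sqrt{14-34\epsilon},\ \sqrt{3\epsilon}\bigr)^T,\qquad
\mathbf k=\bigl(\sqrt{1+49.9\epsilon},\ -\sqrt{42\epsilon}\bigr)^T .
\]
Then $\mathbf k\mathbf k^T\preceq\mathbf M$. Per pair, user $1$ spends power
$l_1^2+l_2^2/g=14$ and user $2$ spends $17+16=33$, as allowed.

Let $U$ be the common part of the signal of user $2$. The HK region in the form
of \cite{CMGE} contains all pairs with $R_1\leq I(X_1;Y_1|U)$,
$R_2\leq I(X_2;Y_2)$, and $R_1+R_2\leq I(X_1,U;Y_1)+I(X_2;Y_2|U)$. Call these
three bounds $b_1$, $b_2$, and $b_{12}$. The power gains at receiver $2$,
relative to those at receiver $1$, are $15$ and $1/15$. Hence $b_2=\log512$, and
\begin{align*}
b_1&=\log\left(1+|\mathbf l|^2
-\frac{(\mathbf l^T\mathbf k)^2}{1+|\mathbf k|^2}\right)
=\log\left(15-31\epsilon-\frac{14+580.6\epsilon+O(\epsilon^2)}{2+91.9\epsilon}\right)\\
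&=\log\bigl(8+0.35\epsilon+O(\epsilon^2)\bigr),\\
b_{12}&=\log\frac{\det(I+\mathbf M+\mathbf l\mathbf l^T)\,
(1+15k_1^2+k_2^2/15)}{1+|\mathbf k|^2}
=\log\frac{(512-490\epsilon)(16+751.3\epsilon)}{2+91.9\epsilon}\\
&=\log4096+\tfrac{63}{1280}\epsilon+O(\epsilon^2).
\end{align*}
For small $\epsilon>0$, both $b_1+b_2$ and $b_{12}$ exceed $12$ bits. The sum-rate
per channel use therefore exceeds $6$ bits.

\section{Discussion}\label{sec:disc}

The channel of Theorem~\ref{th:counter} with $g=0$ is a hybrid IFC whose
sum-capacity is attained by a proper split of the message, $\alpha=1/17$. With
$g=3/34$, the same policy has $\xi\geq7$ wherever user $1$ transmits, and yet it
is not optimal. So the hypothesis of Theorem~\ref{th:exact} cannot be restricted
to the states in which user $1$ is active. The example also exhibits a second
form of inseparability. In \cite{SSEP}, messages must be coded jointly across
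states, but the codebooks of different states are drawn independently. Here
independent Gaussian codebooks are themselves sub-optimal.

For the non-fading channel with $\mathsf{SNR}>7$, differentiating
\eqref{boundary} gives the exact slope of the capacity region at the corner
$R_1=C(\mathsf{SNR})$:
\[
\frac{dR_2}{dR_1}=-1-\Bigl(\frac{G_{22}}{G_{12}}-1\Bigr)
\Bigl(1+\frac1{\mathsf{SNR}}\Bigr).
\]
This slope is listed as open in \cite{Liu}. That paper also singles out the
problem of maximizing $h(T+W)-h(T)-\frac12J(T)$ when $W$ has variance $L$, and
shows that the Gaussian stationary point is locally optimal for $L>1.5$.
Lemma~\ref{lem:tan} with $a_i=1-1/L$ and $\theta_i=1$ shows that it is globally
optimal among smoothed $T$, in every dimension, for $L\geq8$.

The threshold $7$ in Theorem~\ref{th:ineq} cannot be lowered below
$x^*\approx3.92$, the maximizer of $C(x)/\sqrt x$. To see this, let $\Pi$ be an
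orthogonal projection with constant diagonal $w$, which exists for every rational
$w\in(0,1)$. Take $T\sim\mathcal N(0,(\Pi+\epsilon I)^{-1})$ and
$W\sim\mathcal N(0,x^*\Pi)$. As $\epsilon\to0$, each product
$J_i(T)\operatorname{Var}(W_i)$ tends to $w^2x^*$, while the left side of
\eqref{main} tends to $\frac d2wC(x^*)>\frac d2C(w^2x^*)$.

\section{Conclusions}\label{sec:con}

We have shown that the HK scheme of \cite{SSEP} is within $0.443$ bit of the
capacity region of every one-sided ergodic fading IFC. It is exactly optimal when
its optimal policy has SINR at least $7$ in every state. This gives the capacity
region of a sub-class of hybrid IFCs, and of the non-fading weak Z-channel with
$\mathsf{SNR}\geq7(1+\mathsf{INR})$. We have also shown that the scheme does not
achieve the sum-capacity of all hybrid IFCs, even with time-sharing.

Two problems remain open. We have not determined whether the threshold $7$ can be
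reduced to $x^*$. Nor have we found the sum-capacity of a general hybrid IFC at
low SINR, where, by Theorem~\ref{th:counter}, a larger inner bound than
\eqref{HK} is needed.

\begin{thebibliography}{99}

\bibitem{SSEP} L. Sankar, X. Shang, E. Erkip, and H. V. Poor, ``Ergodic fading
interference channels: Sum-capacity and separability,'' arXiv:0906.0744, 2009.

\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.

\bibitem{Sato} H. Sato, ``The capacity of the Gaussian interference channel under
strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.

\bibitem{Costa} M. H. M. Costa, ``On the Gaussian interference channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.

\bibitem{Sason} I. Sason, ``On achievable rate regions for the Gaussian
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

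\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and
outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~62, 2016.

\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference
channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
2008.

\bibitem{GN} A. Gohari and C. Nair, ``Outer bounds for multiuser settings: The
auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{GNZ} A. Gohari, C. Nair, and J. Zhao, ``On the capacity region of some
classes of interference channels,'' in \emph{Proc. IEEE ISIT}, 2024.

\bibitem{CNNW} M. Costa, C. Nair, D. Ng, and Y. N. Wang, ``On the structure of
certain non-convex functionals and the Gaussian Z-interference channel,'' in
\emph{Proc. IEEE ISIT}, 2020.

\bibitem{GNN} A. Gohari, C. Nair, and D. Ng, ``An information inequality
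motivated by the Gaussian Z-interference channel,'' in \emph{Proc. IEEE ISIT},
2021.

\bibitem{Liu} J. Liu, ``Stability of the Gaussian stationary point in the
Han-Kobayashi region for Z-interference channels,'' arXiv:2209.00163, 2022.

\bibitem{Khandani} A. K. Khandani, ``On the optimality of Gaussian code-books for
signaling over a two-users weak Gaussian interference channel,''
arXiv:2501.14941, 2025.

\bibitem{Cioffi} J. M. Cioffi, ``The Gaussian multiuser channel capacity
region,'' arXiv:2609.17212, 2026.

\bibitem{Farsani} R. K. Farsani, ``The capacity region of the wireless ergodic
fading interference channel with partial CSIT to within one bit,''
arXiv:1302.1836, 2013.

\bibitem{NN} C. Nair and D. Ng, ``Invariance of the Han--Kobayashi region with
respect to temporally-correlated Gaussian inputs,'' \emph{IEEE Trans. Inf.
Theory}, vol.~65, 2019.

\bibitem{FIL} M. Fathi, E. Indrei, and M. Ledoux, ``Quantitative logarithmic
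Sobolev inequalities and stability estimates,'' \emph{Discrete Contin. Dyn.
Syst.}, vol.~36, 2016; arXiv:1410.6922.

\bibitem{Stam} A. J. Stam, ``Some inequalities satisfied by the quantities of
information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, 1959.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics
IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{Csiszar} I. Csisz\'ar, ``On an extremum problem of information theory,''
\emph{Studia Sci. Math. Hungar.}, vol.~9, 1974.

\bibitem{CMGE} H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, ``On the
Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~54, 2008.

\end{thebibliography}

\end{document}
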